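\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{itemsep=0.2em,topsep=0.4em}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Noncrossing trees and Ehrhart positivity}
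\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Shao that series-parallel
matroids have positive Ehrhart coefficients. After a small perturbation,
the vertices of the base polytope are indexed by noncrossing trees.
An identity for one such tree is proved by removing a leaf. Brion's
formulas then express each Ehrhart coefficient as a sum of volumes
multiplied by probabilities. The argument applies unchanged to
series-parallel extensions of multi-path matroids, to positroids, and to
integral polypositroids.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Consider a nonempty lattice polytope \(\cP\subseteq\R^E\), where \(E\) has
\(n\ge1\) elements. The count
\[
i(\cP,t)=\#\bigl(t\cP\cap\Z^E\bigr),\qquad t\in\Z_{>0},
\]
agrees with a polynomial of degree \(\dim\cP\), the \emph{Ehrhart
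polynomial}. When this polynomial has no negative coefficient, \(\cP\) is
called \emph{Ehrhart positive}. These notions are applied to a matroid
\(M\) through its base polytope \(\cP(M)\), the convex hull of the
indicator vectors of its bases, and \(i(M,t)\) stands for \(i(\cP(M),t)\).

A conjecture of De Loera, Haws, and K\"oppe \cite{DHK} predicted Ehrhart
positivity for all matroids. Ferroni found counterexamples
\cite{Ferroni}, after which Ferroni, Jochemko, and Schr\"oter restricted
the conjecture to positroids \cite{FJS}. Ferroni, Morales, and Panova
settled the cases of snake matroids \cite{FMPSkew} and lattice path
matroids \cite{FMPPath}, and asked about \emph{series-parallel matroids}.
These are the direct sums of loops, coloops, and matroids built from
\(U_{1,2}\) by series and parallel extensions. Li and Shao answered the
question \cite[Theorem~1.1 and Corollary~5.7]{LiShaoSP}.

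\begin{theorem}[Li--Shao]\label{thm:main}
If \(M\) is a series-parallel matroid, then \([t^h]\,i(M,t)>0\) for
\(0\le h\le\dim\cP(M)\).
\end{theorem}

They also treated series-parallel extensions of multi-path matroids
\cite[Theorem~1.3]{LiShaoSP}. Liu and Zhang then treated paving positroids
\cite{LiuZhang}, and Li and Shao proved Ehrhart positivity for all
integral polypositroids \cite{LiShaoPoly}, which contains a second proof
for series-parallel matroids. The proof in \cite{LiShaoSP} carries a cone
of bivariate polynomials through a recursion for lattice-point counts. It
rests on a beta integral and on the nonnegativity of the coefficients of a
formal power series. The proof in \cite{LiShaoPoly} represents an
inclusion-exclusion recurrence by integral operators, cancels terms in
pairs, and estimates the remaining endpoint corrections.

We give a proof whose only real computation is the one-line identity
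\eqref{eq:one-line}. Apart from basic facts about matroids and polytopes,
it uses only Brion's classical formulas. Give \(E\) a cyclic order, and
call a nonempty proper subset of consecutive elements an \emph{interval}.
Put \(x(A)=\sum_{e\in A}x_e\). All that we need from a series-parallel
matroid is that the base polytopes of its components have the following
form.

\begin{theorem}\label{thm:interval}
Let \(\cP\) be a nonempty lattice polytope such that
\begin{equation}\label{eq:interval-form}
\cP=\{x\in\R^E: x(E)=f(E),\ x(I)\le f(I)\text{ for all intervals }I\},
\end{equation}
where \(f:2^E\to\Z\) is submodular. Then \([t^h]\,i(\cP,t)>0\) for
\(0\le h\le\dim\cP\).
\end{theorem}

\begin{remark}
Theorem~\ref{thm:interval} also gives \cite[Theorem~1.3]{LiShaoSP} and
the main theorems of \cite{LiuZhang,LiShaoPoly}; see
Corollary~\ref{cor:classes}. Ehrhart positivity in this generality is due
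to Li and Shao \cite{LiShaoPoly}. What we add is the proof and the
coefficient formula of Theorem~\ref{thm:expansion}.
\end{remark}

Section~\ref{sec:preliminaries} checks \eqref{eq:interval-form} for
series-parallel matroids and states Brion's formulas.
Section~\ref{sec:trees} attaches noncrossing trees to the vertices of a
perturbation of \(\cP\). Section~\ref{sec:expansion} proves the
coefficient formula and deduces both theorems.

\subsection{An observation on vertex cones}

Brion's formulas write the sum of an exponential over the lattice points
of a polytope, and its integral over each face, as sums over vertices.
Suppose that the discrete term at each vertex is a linear combination of
the continuous terms of the faces through that vertex, with coefficients
depending only on the face. Then the lattice-point count is a linear
combination of face volumes. Such formulas go back to McMullen
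\cite{McMullen}, and this way of obtaining them is that of Berline and
Vergne \cite{BerlineVergne}. Castillo and Liu proposed proving Ehrhart
positivity for generalized permutohedra through the positivity of the
Berline--Vergne coefficients \cite{CastilloLiuBV}, and later showed that
these coefficients can be negative \cite{CastilloLiuTodd}.

Our observation is that the cyclic order supplies different coefficients,
which are integrals of positive functions by definition. It therefore
remains only to verify an identity. Related probabilistic weights occur in
Kahane's labelings of fence posets \cite{Kahane} and in the operators of
\cite{LiuZhang,LiShaoPoly}, which combine weighted evaluations with
integrals.

\section{Preliminaries}\label{sec:preliminaries}

This section collects the standard facts on base polytopes and exponential
sums that we use.

\subsection{Base polytopes and intervals}

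Say that a matroid \(M\) on \(E\) is \emph{defined by intervals} if, for
some cyclic order, \(\cP(M)\) is cut out of the hyperplane
\(x(E)=r_M(E)\) by upper bounds on interval sums \(x(I)\). The maximum of
\(x(I)\) on \(\cP(M)\) is the rank \(r_M(I)\). Hence \(\cP(M)\) then has
the form \eqref{eq:interval-form} with the submodular function \(f=r_M\).
Loops, coloops, and \(U_{1,2}\) are clearly defined by intervals.

\begin{lemma}\label{lem:extensions}
If \(M\) is defined by intervals, then so are its dual, its parallel
extensions, and its series extensions.
\end{lemma}

\begin{proof}
The complement of an interval is an interval, so lower bounds on interval
sums may be used as well. Since \(\cP(M^*)=\mathbf1-\cP(M)\), this settles
the dual.

Let \(M'\) arise by replacing \(e\) with two parallel copies \(e_1,e_2\),
and let \(\pi\) be the map that adds the corresponding two coordinates.
Then
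\[
\cP(M')=\{x: x_{e_1}\ge0,\ x_{e_2}\ge0,\ \pi(x)\in\cP(M)\}.
\]
The inclusion \(\subseteq\) is checked on bases. For the reverse
inclusion, write \(\pi(x)\) as a convex combination of bases, and divide
the weight of each basis containing \(e\) between its two copies in the
ratio \(x_{e_1}:x_{e_2}\). If \(e_1,e_2\) are put side by side in the
place of \(e\), all the displayed conditions are bounds on interval sums
or the equation for the total sum. Finally, a series extension of \(M\) is
the dual of a parallel extension of \(M^*\).
\end{proof}

\subsection{Brion's formulas}

For \(y\in\R_{>0}^E\) and \(x\in\R^E\), write \(y^x=\prod_e y_e^{x_e}\).
The following results are from \cite{Brion}; see also
\cite[Chapters~11 and~12]{BeckRobins}.

\begin{theorem}[Brion]\label{thm:brion}
Let \(Q\subseteq\R^E\) be a rational polytope.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a vertex \(v\), let \(\sigma_v(y)\) be the rational function
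that sums \(y^x\) over the lattice points of the tangent cone
\(v+\R_{\ge0}(Q-v)\). Then
\(\sum_{x\in Q\cap\Z^E}y^x=\sum_v\sigma_v(y)\).
\item Let \(L\) be the linear space parallel to \(Q\). Suppose that the
primitive edge vectors \(u_{v,1},\ldots,u_{v,d}\) leaving each vertex
\(v\) form a basis of \(L\cap\Z^E\), and normalize Lebesgue measure so
that this lattice has covolume one. If no denominator vanishes, then
\[
\int_Q y^x\,\dd x=\sum_v y^v\prod_{j=1}^d\frac{-1}{\log y^{u_{v,j}}}.
\]
\end{enumerate}
\end{theorem}

\section{Noncrossing trees}\label{sec:trees}

We draw intervals as chords, and perturb \(\cP\) until the inequalities
that are tight at a vertex form a noncrossing tree. Lam and Postnikov
describe the vertices of generic polypositroids by such trees \cite{LP};
we prove the few facts needed here.

\subsection{Chords and gaps}

Cut a circle at \(n\) \emph{nodes} into \(n\) \emph{segments}, and
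identify the segments with the elements of \(E\) in their cyclic order.
An interval is then an arc, and its \emph{chord} joins its two end nodes.
Two intervals \emph{cross} if their end nodes are distinct and alternate
around the circle.

\begin{definition}\label{def:forest}
A \emph{noncrossing forest} is a set \(G\) of pairwise noncrossing
intervals whose chords are distinct and form a forest on the \(n\) nodes.
It is a \emph{noncrossing tree} if \(|G|=n-1\).

The nodes of any one component of \(G\) cut the circle into arcs, called
the \emph{gaps} of that component. An isolated node has one gap, the whole
circle cut open at that node. Thus \(G\) has \(n\) gaps in total. The
segments at the two ends of a gap \(\gamma\) are denoted by
\(\gamma',\gamma''\in E\). They coincide if \(\gamma\) is a single segment.
\end{definition}

Let \(I\in G\). Deleting the chord of \(I\) splits its component into two
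subtrees. They are disjoint as subsets of the disk, so each occupies a run
of consecutive nodes of the component. Hence exactly two gaps of the
component lead from one subtree to the other. Since the ends of \(I\) lie
in different subtrees, one of these gaps lies in \(I\) and the other in
\(E\setminus I\). Call them \(I^+\) and \(I^-\), respectively. Any other
interval \(J\) of the component has both ends in the same run, so
\begin{equation}\label{eq:both-or-neither}
J\text{ contains both of }I^+,I^-\text{ or neither}.
\end{equation}

\begin{example}\label{ex:gaps}
Let \(E=\{1,2,3,4\}\) and \(G=\{I,J\}\), with \(I=\{1\}\) and
\(J=\{3,4,1\}\). One node is isolated, and the other component has gaps
\(\{1\},\{2\},\{3,4\}\). Here \(I^+=\{1\}\), \(I^-=J^+=\{3,4\}\), and
\(J^-=\{2\}\).
\end{example}

For a noncrossing tree \(T\), the gaps are the single segments. Put
\[
u_{T,I}=\mathbf1_{I^-}-\mathbf1_{I^+}\in\Z^E\qquad(I\in T).
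\]
Then \(u_{T,I}(I)=-1\), while \(u_{T,I}(J)=0\) for \(J\in T\setminus\{I\}\)
by \eqref{eq:both-or-neither}. These \(n-1\) vectors are therefore a basis
of the space \(x(E)=0\), and
\begin{equation}\label{eq:dual-basis}
x=-\sum_{I\in T}x(I)\,u_{T,I}\qquad\text{whenever }x(E)=0.
\end{equation}
In particular, for \(G\subseteq T\), the vectors \(u_{T,I}\) with
\(I\in T\setminus G\) are a basis of the lattice \(L_G\cap\Z^E\), where
\[
L_G=\{x\in\R^E:x(E)=0,\ x(I)=0\text{ for }I\in G\},
\qquad \dim L_G=n-1-|G|.
\]
We write \(\vol_G\) for the Lebesgue measure on translates of \(L_G\)
normalized by this lattice. If \(L_G=\{0\}\), a point has measure one.

\subsection{A simple perturbation of the polytope}\label{subsec:perturbation}

Let \(\cP\) and \(f\) be as in Theorem~\ref{thm:interval}. If \(I\) and
\(J\) cross, then \(I\cap J\) and \(I\cup J\) are intervals, and the
positive function \(g(I)=|I|(n-|I|)\) satisfies
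\begin{equation}\label{eq:strict}
g(I)+g(J)>g(I\cap J)+g(I\cup J),
\end{equation}
the difference being \(2|I\setminus J|\,|J\setminus I|\). Change the
values of \(g\) by small generic rational amounts. Then \(g\) remains
positive, \eqref{eq:strict} still holds, and no nonempty signed sum
\(\pm g(I_1)\pm\cdots\pm g(I_m)\) over distinct intervals is zero. For
small rational \(\eps>0\), put \(f_\eps(I)=f(I)+\eps g(I)\) and
\[
\cP_\eps=\{x\in\R^E:x(E)=f(E),\ x(I)\le f_\eps(I)
\text{ for all intervals }I\}\supseteq\cP.
\]

\begin{lemma}\label{lem:tight}
For small \(\eps>0\) and every vertex \(x\) of \(\cP_\eps\), the intervals
with \(x(I)=f_\eps(I)\) form a noncrossing tree.
\end{lemma}

\begin{proof}
If two such intervals \(I,J\) crossed, submodularity and \eqref{eq:strict}
would give
\[
x(I\cap J)+x(I\cup J)=f_\eps(I)+f_\eps(J)>f_\eps(I\cap J)+f_\eps(I\cup J),
\]
contrary to \(x\in\cP_\eps\). Suppose that the chords of such intervals
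\(I_1,\ldots,I_m\) form a cycle, where \(m=2\) is allowed. Following the
corresponding arcs gives a closed walk on the circle, so
\(\sum_j\pm\mathbf1_{I_j}\) is an integer multiple of \(\mathbf1_E\) for
suitable signs. Evaluating at \(x\) shows that
\(\eps\sum_j\pm g(I_j)\) is an integer. This is impossible for small
\(\eps\), because the sum is nonzero. The tight intervals thus form a
noncrossing forest, and a vertex requires at least \(n-1\) of them.
\end{proof}

For a noncrossing tree \(T\), let \(v_T(\eps)\) be the solution of
\(x(E)=f(E)\) and \(x(I)=f_\eps(I)\) for \(I\in T\). By
\eqref{eq:dual-basis}, it is an affine function of \(\eps\), and
\(v_T=v_T(0)\) is a lattice point. Whether \(v_T(\eps)\in\cP_\eps\) is
decided by finitely many inequalities that are affine in \(\eps\).
Consequently, the set \(\cT\) of trees indexing the vertices of
\(\cP_\eps\) is the same for all small \(\eps>0\).

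The polytope \(\cP_\eps\) is simple, with edge vectors \(u_{T,I}\),
\(I\in T\), at \(v_T(\eps)\). Its nonempty faces are therefore indexed by
the set \(\cG\) of forests contained in some member of \(\cT\). The face
indexed by \(G\) and its limit as \(\eps\to0\) are
\[
F_G(\eps)=\conv\{v_T(\eps):G\subseteq T\in\cT\},\qquad
F_G=\conv\{v_T:G\subseteq T\in\cT\}.
\]
Each lies in a translate of \(L_G\). The limit may have smaller dimension
than \(L_G\), in which case \(\vol_G(F_G)=0\).

\section{A volume expansion and Ehrhart positivity}\label{sec:expansion}

For a noncrossing forest \(G\), number its gaps by \(1,\ldots,n\)
uniformly at random. Let \(\alpha(G)\) be the probability that \(I^+\)
receives a larger number than \(I^-\) for every \(I\in G\).

\begin{theorem}\label{thm:expansion}
For \(\cP\) as in Theorem~\ref{thm:interval},
\begin{equation}\label{eq:expansion}
i(\cP,t)=\sum_{G\in\cG}\alpha(G)\,\vol_G(F_G)\,t^{\,n-1-|G|}.
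\end{equation}
In particular, \(\cP\) is Ehrhart positive.
\end{theorem}

Section~\ref{subsec:leaf} proves an identity at a single vertex, and
Section~\ref{subsec:sum} adds these identities. Strict positivity is read
off in Section~\ref{subsec:strict}.

\subsection{An identity for one tree}\label{subsec:leaf}

Attach a variable \(s_\gamma>0\) to each gap of \(G\), and let \(D_G\) be
the region where \(s_{I^+}>s_{I^-}\) for all \(I\in G\). For
\(y\in\R_{>0}^E\), define
\begin{equation}\label{eq:weight}
w_G(y)=\Bigl(\prod_{e\in E}y_e\Bigr)\int_{D_G}\ \prod_\gamma
\frac{\dd s_\gamma}{(s_\gamma+y_{\gamma'})(s_\gamma+y_{\gamma''})}.
\end{equation}
This function is continuous by dominated convergence. At \(y=\mathbf1\),
the variables are independent with the common probability density
\((s+1)^{-2}\), so \(w_G(\mathbf1)=\alpha(G)\).

\begin{lemma}\label{lem:tree-identity}
If \(T\) is a noncrossing tree and \(y\in\R_{>0}^E\) has distinct
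coordinates, then
\begin{equation}\label{eq:tree-identity}
\prod_{I\in T}\frac1{1-y^{u_{T,I}}}
=\sum_{G\subseteq T}w_G(y)\prod_{I\in T\setminus G}
\frac{-1}{\log y^{u_{T,I}}}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on \(n\). For \(n=1\), the assertion is
\(1=y\int_0^\infty(s+y)^{-2}\,\dd s\).

Let \(n\ge2\). Choose a leaf \(p\) of \(T\), with neighbor \(q\) in \(T\),
and an arc between \(p\) and \(q\), so that the arc has as few segments as
possible. Any nodes inside this arc could be joined only to each other and
to \(q\), so they would include a leaf with a shorter arc. Hence the arc
is a single segment \(k\). The interval \(I\in T\) with chord \(pq\) is
\(\{k\}\) or \(E\setminus\{k\}\). Let \(l\) be the other segment at \(p\),
and put \(a=y_k\) and \(b=y_l\).

Shrink the segment \(k\), merging \(p\) into \(q\). Then \(T\setminus\{I\}\)
becomes a noncrossing tree \(\overline T\) for \(E\setminus\{k\}\), and
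each \(G\subseteq T\setminus\{I\}\) becomes a forest
\(\overline G\subseteq\overline T\). Let \(\overline y\) be \(y\) without
its coordinate \(k\). We claim that
\begin{equation}\label{eq:pair}
w_{G\cup\{I\}}(y)-\frac{w_G(y)}{\log y^{u_{T,I}}}
=\frac{w_{\overline G}(\overline y)}{1-y^{u_{T,I}}}.
\end{equation}

Let \(\gamma\) be the gap of \(\overline G\) that starts at \(q\) with the
segment \(l\), and write \(s=s_\gamma\). Each of \(G\cup\{I\}\) and \(G\)
inherits the gaps of \(\overline G\), with the same pairs \(J^+,J^-\) for
\(J\in G\), and has one new gap. Call its variable \(r\).
\begin{enumerate}[label=(\alph*)]
\item In \(G\cup\{I\}\), the new gap is \(\{k\}\). The gap \(\gamma\) now
starts at \(p\), and all inherited gaps keep their end segments. The two
gaps \(I^+,I^-\) are \(\{k\}\) and \(\gamma\), in some order.
\item In \(G\), the new gap belongs to the isolated node \(p\). Its end
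segments are \(k\) and \(l\), and \(r\) is unconstrained, so it contributes
\[
\int_0^\infty\frac{\dd r}{(r+a)(r+b)}=\frac{\log(a/b)}{a-b}.
\]
The gap \(\gamma\) now starts with \(k\) instead of \(l\), which multiplies
the integrand by \((s+b)/(s+a)\). No other end segment changes.
\end{enumerate}

Suppose that \(I=\{k\}\). Then \(y^{u_{T,I}}=b/a\), and the new constraint
in (a) is \(r>s\). After integration over \(r\), the left side of
\eqref{eq:pair} is the integral defining \(w_{\overline G}(\overline y)\)
with the additional factor
\begin{equation}\label{eq:one-line}
a\int_s^\infty\frac{\dd r}{(r+a)^2}+\frac a{a-b}\cdot\frac{s+b}{s+a}
=\frac a{s+a}\Bigl(1+\frac{s+b}{a-b}\Bigr)=\frac1{1-b/a}.
\end{equation}
This does not depend on \(s\), and \eqref{eq:pair} follows. If
\(I=E\setminus\{k\}\), then \(y^{u_{T,I}}=a/b\) and the constraint is
\(r<s\). The first summand in \eqref{eq:one-line} is replaced by one minus
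itself, and the second changes sign. The factor becomes
\(1-1/(1-b/a)=1/(1-a/b)\), so \eqref{eq:pair} holds again.

By (a) with \(G=T\setminus\{I\}\), the vectors \(u_{T,J}\) with \(J\ne I\)
are the vectors of \(\overline T\), extended by zero at \(k\). Multiply
\eqref{eq:pair} by the product of \(-1/\log y^{u_{T,J}}\) over
\(J\in T\setminus(G\cup\{I\})\), and sum over \(G\subseteq T\setminus\{I\}\).
The left sides add up to the right side of \eqref{eq:tree-identity}. By
the induction hypothesis for \(\overline T\), the right sides add up to
its left side.
\end{proof}

\subsection{Summation over the vertices}\label{subsec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Fix a positive integer \(t\) and a vector \(y\in\R_{>0}^E\) with distinct
coordinates. For small \(\eps\), a lattice point satisfies
\(x(I)\le tf_\eps(I)\) exactly when it satisfies \(x(I)\le tf(I)\). Thus
\(t\cP_\eps\) and \(t\cP\) have the same lattice points. For the same
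reason, and by \eqref{eq:dual-basis}, the lattice points of the tangent
cone of \(t\cP_\eps\) at \(tv_T(\eps)\) form the set
\(tv_T+\sum_{I\in T}\Z_{\ge0}\,u_{T,I}\).
Theorem~\ref{thm:brion}(i) and Lemma~\ref{lem:tree-identity} give
\begin{align*}
\sum_{x\in t\cP\cap\Z^E}y^x
&=\sum_{T\in\cT}y^{tv_T}\prod_{I\in T}\frac1{1-y^{u_{T,I}}}\\
&=\sum_{G\in\cG}w_G(y)\sum_{\substack{T\in\cT\\T\supseteq G}}y^{tv_T}
\prod_{I\in T\setminus G}\frac{-1}{\log y^{u_{T,I}}}
=\sum_{G\in\cG}w_G(y)\int_{tF_G}y^x\,\dd\!\vol_G(x).
\end{align*}
The last equality is Theorem~\ref{thm:brion}(ii) for \(tF_G(\eps)\), in
the limit \(\eps\to0\). The first and last expressions are continuous on
\(\R_{>0}^E\). Letting \(y\to\mathbf1\) yields \eqref{eq:expansion}.
\end{proof}

\begin{example}
For the octahedron \(\cP(U_{2,4})\), the forests contributing to the
linear coefficient are \(G=\{\{j\},E\setminus\{k\}\}\) with \(j\ne k\).
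They correspond to the twelve edges, each of lattice length one. If
\(j,k\) are adjacent, then \(\alpha(G)=1/6\) by Example~\ref{ex:gaps}.
Otherwise the two chords lie in different components, and
\(\alpha(G)=1/4\). The linear coefficient is \(8/6+4/4=7/3\), as it should
be for \(i(U_{2,4},t)=\frac23t^3+2t^2+\frac73t+1\).
\end{example}

\subsection{Strict positivity and consequences}\label{subsec:strict}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Every \(\alpha(G)\) is positive. Indeed, let \(s_\gamma\) be one more than
the number of intervals in the component of \(\gamma\) that contain
\(\gamma\). Then \(s_{I^+}=s_{I^-}+1\) by \eqref{eq:both-or-neither}, so
the open set \(D_G\) is nonempty.

Given \(0\le h\le\dim\cP\), choose a linear map \(\phi:\R^E\to\R^h\) with
\(\dim\phi(\cP)=h\). A vertex of a nonempty fiber of \(\phi\) in
\(\cP_\eps\) lies in a face of \(\cP_\eps\) of dimension at most \(h\).
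The images of the \(h\)-dimensional faces \(F_G(\eps)\) therefore cover
\(\phi(\cP_\eps)\supseteq\phi(\cP)\). Letting \(\eps\to0\) shows that the
sets \(\phi(F_G)\) with \(n-1-|G|=h\) cover \(\phi(\cP)\). One of these
\(F_G\) has dimension \(h\), and it contributes a positive multiple of
\(t^h\) to \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each connected component of \(M\) is defined by intervals, by
Lemma~\ref{lem:extensions}, so Theorem~\ref{thm:interval} applies to it.
The polynomial \(i(M,t)\) is the product of the Ehrhart polynomials of the
components.
\end{proof}

\begin{corollary}\label{cor:classes}
All Ehrhart coefficients up to the dimension are positive for integral
polypositroids, for positroids, and for matroids obtained from multi-path
matroids by series and parallel extensions.
\end{corollary}

\begin{proof}
A polypositroid is a generalized permutohedron cut out of a hyperplane
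\(x(E)=\text{const}\) by upper bounds on interval sums
\cite[Definition~3.8]{LP}. For a generalized permutohedron \(\cP\), the
function \(f(A)=\max_{x\in\cP}x(A)\) is submodular \cite[Theorem~4.1]{LP}.
Hence integral polypositroids have the form \eqref{eq:interval-form}.
Positroids are defined by intervals \cite[Proposition~5.6]{ARW}.
Multi-path matroids are positroids \cite[Section~2.6]{Bonin}, so
Lemma~\ref{lem:extensions} covers their iterated extensions.
Theorem~\ref{thm:interval} applies in all three cases.
\end{proof}

\end{document}
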